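\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{On the Existence of Foliations by Large CMC Spheres in $\Sol$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Thurston geometry $\Sol$ contains one sphere of each constant mean curvature $H>0$, up to left translation. A conjecture of Meeks, Mira, P\'erez and Ros predicts that these spheres foliate the complement of a point. We prove the conjecture near infinity: for small $H$, the concentric spheres foliate the complement of a compact set. We find their height, width and normal speed to leading order. We also give a criterion, sharp except in a borderline case, that decides whether spheres with moving centers still form a foliation. The rescaled velocity of the center has to lie inside a tetrahedron. The spheres are neither explicit nor close to round, and we study them through an associated convex body in the Lie algebra.
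\end{abstract}

\section{Introduction}
The space $\Sol$ is $\R^3$ with the product and the left invariant metric
$$(x,y,z)\cdot(x',y',z')=(x+e^{-z}x',\,y+e^zy',\,z+z'),\qquad e^{2z}dx^2+e^{-2z}dy^2+dz^2.$$
The isometries fixing the origin form a group $\Gamma$ of order eight, generated by $(x,y,z)\mapsto(-x,y,z)$ and $(x,y,z)\mapsto(y,-x,-z)$. Daniel and Mira \cite{DM} and Meeks \cite{Meeks} classified the closed embedded surfaces of constant mean curvature (CMC) in $\Sol$. They prove:
\begin{enumerate}[(1)]
\item For every $H>0$ there is an embedded $\Gamma$-invariant sphere $S_H$ of mean curvature $H$.
\item Every closed connected embedded surface of constant mean curvature $H$ is a left translate of $S_H$.
\end{enumerate}

The classification does not say how spheres with different mean curvatures lie relative to each other. The first part of the \emph{CMC Product Foliation Conjecture} of Meeks, Mira, P\'erez and Ros \cite[Conjecture 15.25]{MPT} asserts that, in a homogeneous manifold diffeomorphic to $\R^3$, the complement of a point is smoothly foliated by CMC spheres. In the presence of rotations this is a question about an ordinary differential equation. In $\Sol$ there is no such reduction.

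We write
$$r:=\frac1{2H},\qquad \Sigma_r:=S_H .$$
For small $r$ the foliation property follows by perturbation, as in Ye's work \cite{Ye}. Indeed, after scaling, the metric is a smooth perturbation of the Euclidean one, and the kernel of $\Delta+2$ on the round sphere contains no nonzero $\Gamma$-invariant function. This article treats large $r$, where the spheres degenerate.

\begin{theorem}[Concentric Spheres]\label{thm1}
There is $r_0>0$ such that the spheres $(\Sigma_r)_{r>r_0}$ form a smooth foliation of the exterior of $\Sigma_{r_0}$. As $r\to\infty$,
$$\max_{\Sigma_r}|z|=r+\tfrac12+o(1),\qquad \max_{\Sigma_r}|x|=\max_{\Sigma_r}|y|=(1+o(1))\,X_0(r),\qquad X_0(r):=\sqrt{\frac{\pi e\,r}2}\;e^r .$$
\end{theorem}

By (2), the leaves of any other foliation by closed CMC surfaces are left translates of the $\Sigma_r$. Our second result determines how fast their centers may move.

\begin{theorem}[Moving Centers]\label{thm2}
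Let $\gamma:(0,\infty)\to\Sol$ be a smooth curve and put
$$v_0:=\limsup_{r\to\infty}\ \max\left\{\frac{e^{\gamma_3}|\gamma_1'|}{X_0(r)}+\gamma_3',\ \frac{e^{-\gamma_3}|\gamma_2'|}{X_0(r)}-\gamma_3'\right\}.$$
\begin{enumerate}
\item If $v_0<1$, then for $r_1$ large the spheres $(\gamma(r)\cdot\Sigma_r)_{r>r_1}$ smoothly foliate the complement of a compact set.
\item If $v_0>1$, then for every $r_1$ two distinct members of this family intersect.
\end{enumerate}
\end{theorem}

We do not settle the whole conjecture for $\Sol$. The number $r_0$ is not explicit, and a compact interval of values of $r$ is not covered.

Foliations by large CMC spheres were constructed by Huisken and Yau \cite{HY} in asymptotically flat ends and by Mazzeo and Pacard \cite{MP} in asymptotically hyperbolic ones. There the leaves are small perturbations of known surfaces. For the explicit spheres of the Heisenberg group we refer to \cite{FMM}, and for their isoperimetric property to \cite{EM}. Closest to our setting is \cite{MMPR2}, where CMC spheres are classified in all homogeneous three-manifolds and suitable pointed limits of large spheres are shown to be entire Killing graphs. Such limits do not compare spheres with different mean curvatures. Pittet \cite{Pittet} showed that the isoperimetric profile of $\Sol$ has order $v/\log v$, and large isoperimetric domains are studied in \cite{MMPR1}. To our knowledge, it was not known whether the end of $\Sol$ has any foliation by closed CMC surfaces. Theorem \ref{thm2} compares the drift of the centers with the growth of the leaves. This comparison was used by Metsch \cite{Metsch} for small half-spheres, where the admissible velocities form a round disc.

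Both theorems rest on an expansion of the normal speed $F$ of the family $r\mapsto\Sigma_r$. Let $m_1,m_2,m_3$ be the outer normal components of the Killing fields $\partial_x$, $\partial_y$ and $\partial_z-x\partial_x+y\partial_y$. We prove that, uniformly on $\Sigma_r$,
\begin{equation}\label{speed}
F=(1+o(1))\max\big\{2X_0|m_1|+m_3,\ 2X_0|m_2|-m_3\big\}.
\end{equation}
The function $F$ solves $LF=4H^2$, where $L$ is the Jacobi operator. Since $L$ has index one, the maximum principle gives no sign for $F$. We construct a convex body whose outer normal is $(m_1,m_2,m_3)$. Its support function $h$ is positive, and after rescaling the body converges to a tetrahedron. We then show that $F/h$ is almost constant.

Section \ref{prelim} fixes the notation and recalls the known results that we use. Section \ref{body} constructs the convex body. In Section \ref{main} we deduce both theorems from two lemmas, which are proved in Sections \ref{shape} and \ref{lapse}. The appendices contain local computations and a Sobolev inequality.

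\section{Preliminaries}\label{prelim}
\subsection{Terminology}
We identify tangent vectors with their components in the left invariant orthonormal frame $E_1=e^{-z}\partial_x$, $E_2=e^z\partial_y$, $E_3=\partial_z$. The right invariant fields
$$K_1=\partial_x,\qquad K_2=\partial_y,\qquad K_3=\partial_z-x\partial_x+y\partial_y$$
are Killing fields. On $S=S_H$ let $\nu=(\nu_1,\nu_2,t)$ be the outer unit normal, so that $\dv_S\nu=2H$. Put $\kappa:=\sqrt{1-t^2}=|\nabla z|$. The functions $m_a:=\langle K_a,\nu\rangle$ are
$$m_1=e^z\nu_1,\qquad m_2=e^{-z}\nu_2,\qquad m_3=t-xm_1+ym_2 .$$
They lie in the kernel of the Jacobi operator $L=\Delta+q$, where $q=|\nabla\nu|^2+\operatorname{Ric}(\nu,\nu)$. We also put
$$\rho:=|m_1|+|m_2|,\qquad \psi:=xm_1+ym_2 .$$
Unless stated otherwise, integrals are taken over $S$ with respect to the area measure $dA$. Discs and neighborhoods in $S$ are intrinsic.

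Throughout, $H$ is small. The letters $c,C$ denote positive absolute constants, $a\asymp b$ means $cb\le a\le Cb$, and $o(1)$ refers to $H\to0$. We write $a\preceq b$ if $a\le H^{-C}b$.

\subsection{Known Results}
We use the following facts in addition to (1) and (2).

\begin{theorem}[\cite{DM,Meeks}, see also {\cite[Theorem 1.2, Proposition 3.4]{MMPR2}}]\label{known}
The spheres $S_H$ depend smoothly on $H$. The left invariant Gauss map $\nu:S_H\to\mathbb S^2$ is an orientation preserving diffeomorphism.
\end{theorem}

\begin{theorem}[{\cite[Section 2.1]{MMPR1}}]\label{profile}
The isoperimetric profile $I$ of $\Sol$ is continuous, has one-sided derivatives, and satisfies $I(v)\sim(36\pi v^2)^{1/3}$ as $v\to0$. For each $v>0$ there is a smooth compact isoperimetric domain of volume $v$ whose boundary is connected and has mean curvature $\frac12I'_+(v)>0$.
\end{theorem}

\subsection{First Properties of the Spheres}
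The Gauss map is injective and commutes with the reflections in $\Gamma$. Hence $\nu_1$ has the sign of $x$ and $\nu_2$ has the sign of $y$. The only critical points of $z$ are the two poles $(0,0,\pm z_0)$, so all other level sets of $z$ are connected curves. We put $X:=\max|x|=\max|y|$.

The differential of the Gauss map is an endomorphism $B$ of $TS$. Let $J:=\det B>0$, so that $d\omega:=J\,dA$ is the pullback of the area measure of $\mathbb S^2$. Let $A$ be the area of $S$, let $V$ be the enclosed volume, and put $\cE:=A-2HV$. By the first variation formula, $d\cE/dH=-2V<0$. In Appendix \ref{comp} we check that
\begin{gather}
\tr B=2H,\qquad |B|\le C,\qquad \Delta z=-2Ht-\nu_1^2+\nu_2^2,\label{basic}\\
L\psi=4H-2H\kappa^2-2\langle B\nabla z,\nabla z\rangle,\label{Lpsi}\\
A\le C\cE/H.\label{AE}
\end{gather}
In particular, the second fundamental form is uniformly bounded. By Schauder estimates there is an absolute radius $d>0$ such that discs of radius $20d$ carry coordinates in which the metric is uniformly equivalent to the Euclidean one and in which the metric and $\nu$ are bounded in $C^2$. Harnack's inequality, Poincar\'e's inequality and the local maximum principle \cite{GT} therefore hold on these discs with absolute constants.

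\paragraph{Chains}\ \\
Let $U\subset S$ be connected, and suppose that its $H^{10}$-neighborhood has area $\preceq\alpha$. A maximal $d$-separated subset of $U$ then has $\preceq\alpha$ elements, because the $H^{10}$-discs about them are disjoint. The $d$-discs about them cover $U$. So any two of these points are joined by a chain of such points with steps of length at most $2d$. In particular, any two points of $U$ are joined by a path of length $\preceq\alpha$ in the $2d$-neighborhood of $U$.

\section{The Construction of a Convex Body}\label{body}
\subsection{The Body and its Support Function}
The next construction is a version of the classical Lelieuvre representation, which produces a surface from three solutions of a Schr\"odinger equation. In Euclidean space it gives, up to scale, Bonnet's parallel surface of constant Gauss curvature. Put
$$\tau:=2Hz-t .$$

\begin{lemma}\label{lemC}
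There is a $\Gamma$-equivariant map $Y=(Y_1,Y_2,\tau):S\to\R^3$ with
\begin{equation}\label{dY}
dY_1=2H\,dx+x\,d\tau-e^{-z}d\nu_1,\qquad dY_2=2H\,dy-y\,d\tau-e^{z}d\nu_2 .
\end{equation}
It is a diffeomorphism onto the boundary of a smooth convex body $\cC$. The vector $m=(m_1,m_2,m_3)$ is an outer normal, the vector area element is $m\,d\omega$, and
\begin{equation}\label{secondform}
dm(w')\cdot dY(w)=J\langle w,w'\rangle .
\end{equation}
The function $h:=Y\cdot m$ is positive and $\Gamma$-invariant, and it satisfies $Lh=2J$.
\end{lemma}

\begin{proof}
For an oriented orthonormal tangent basis $w,w'$ we have $Bw\times w'+w\times Bw'=2H\nu$. The second component of this equation reads $dt\wedge e^zdx+dz\wedge d\nu_1=2H\,dz\wedge e^zdx$, that is,
\begin{equation}\label{closed}
e^z\,d\tau\wedge dx=dz\wedge d\nu_1 .
\end{equation}
So the first form in \eqref{dY} is closed. The second is closed by symmetry. We integrate them with $Y_1=Y_2=0$ at the upper pole. Then $Y_1=0$ on $\{x=0\}$ and $Y_2=0$ on $\{y=0\}$. Since $dY$ is equivariant and the poles are mapped equivariantly, $Y$ is equivariant.

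The definition of $dY$ can be written as
$$\textstyle\sum_a dY_a(w)\,K_a=(2H-B)w .$$
Hence $m\cdot dY=0$. The frame $(K_a)$ has determinant one and $\det(2H-B)=J$. So $Y$ is an immersion with vector area element $m\,d\omega$.

Fix $p\in S$. Let $K$ be the right invariant field with $K(p)=(2H-B)w$, and let $\bar\nu$ be the left invariant field with $\bar\nu(p)=\nu(p)$. Since $K$ is Killing and $[K,\bar\nu]=0$, at $p$ we get
$$w'\langle K,\nu\rangle=\langle\nabla_K\nu,w'\rangle-\langle\nabla_K\bar\nu,w'\rangle=\langle B(2H-B)w,w'\rangle=J\langle w,w'\rangle .$$
This is \eqref{secondform}. By Hadamard's theorem, $Y$ parameterizes the boundary of a convex body with outer normal $m$. Its centroid is fixed by $\Gamma$ and is therefore the origin, so $h>0$. Finally $\nabla h=\sum Y_a\nabla m_a$, and \eqref{secondform} gives $\Delta h=2J-qh$.
\end{proof}

At the poles $m=(0,0,\pm1)$. Therefore $|\tau|\le\tau_0:=2Hz_0-1$, which gives
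\begin{equation}\label{kappa}
1\mp t\le2H(z_0\mp z),\qquad \kappa^2\le4H(z_0-|z|).
\end{equation}

\subsection{The Meridian}
Let $\mu:=S\cap\{y=0,\ x\ge0\}$, traversed from the lower to the upper pole. Along $\mu$ we have $\nu=(\kappa,0,t)$, the functions $t$, $z$ and $\tau$ increase, and
\begin{equation}\label{dx}
dx=-e^{-z}\,\frac t\kappa\,dz .
\end{equation}
So $x$ increases to $X$ until the point $p_0$ where $t=0$, and decreases afterwards. The curve $Y(\mu)$ is a graph $Y_1=\eta(\tau)$ in the plane $Y_2=0$, with $\eta$ concave and $\eta(\pm\tau_0)=0$. By symmetry, the projection of $\cC$ to this plane is $\{|Y_1|\le\eta(\tau)\}$.

Integrating \eqref{dY} up to the upper pole shows that, on $\mu\cap\{t\ge0\}$,
\begin{equation}\label{meridian}
0\le 2Hx-\eta-Z\le e^{-z},\qquad\text{where}\quad Z(\tau):=\int_\tau^{\tau_0}x\,d\tau .
\end{equation}
Moreover $e^{r\tau}m_2=e^{-rt}\nu_2$. We integrate this identity against $d\omega$ over $\{\nu_2>0\}$, once on $\partial\cC$ and once on $\mathbb S^2$, and obtain
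\begin{equation}\label{beta}
\int_{-\tau_0}^{\tau_0}2\eta\,e^{r\tau}d\tau=2\int_{-1}^1\sqrt{1-t^2}\,e^{-rt}dt=:\beta,\qquad \beta=(4\sqrt\pi+o(1))H^{3/2}e^r .
\end{equation}

\section{Proof of the Main Theorems}\label{main}
Consider the following tetrahedron and its support function:
$$\T:=\{a\in\R^3: |a_1|\le1+a_3,\ |a_2|\le1-a_3\},\qquad h_\T(n)=\max\{2|n_1|+n_3,\ 2|n_2|-n_3\}.$$
Put $\tilde m:=(Xm_1,Xm_2,m_3)$. The normal speed $F$ is $\Gamma$-invariant, and $LF=-\frac{d}{dr}(2H)=4H^2$. The proofs are based on two lemmas.

\begin{lemma}[Shape Expansion]\label{lemshape}
We have $\tau_0=(1+o(1))H$ and $X=(1+o(1))X_0(r)$. Uniformly on $S$,
$$h=(1+o(1))\,H\,h_\T(\tilde m)\ge cH .$$
\end{lemma}

\begin{lemma}[Speed Expansion]\label{lemspeed}
Uniformly on $S$, we have $F=(1+o(1))\,h/H$.
\end{lemma}

Together they give $F=(1+o(1))h_\T(\tilde m)\ge c$, and in particular \eqref{speed}.

\begin{proof}[Proof of Theorem \ref{thm2}]
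The left logarithmic derivative of $\gamma$ is $a=(e^{\gamma_3}\gamma_1',e^{-\gamma_3}\gamma_2',\gamma_3')$. Put $\tilde a:=(a_1/X,a_2/X,a_3)$. The normal speed of $\gamma(r)\cdot\Sigma_r$, pulled back to $\Sigma_r$, is
$$F+a\cdot m=(1+o(1))h_\T(\tilde m)+\tilde a\cdot\tilde m .$$
By Lemma \ref{lemC}, $\tilde m$ takes every direction. Hence
$$\max_S\frac{-\tilde a\cdot\tilde m}{h_\T(\tilde m)}=\min\{v\ge0:-\tilde a\in v\T\}=\max\{|\tilde a_1|+\tilde a_3,\ |\tilde a_2|-\tilde a_3\},$$
and the upper limit of this quantity is $v_0$.

If $v_0<1$, the speed is bounded below by a positive constant for large $r$. The spheres are embedded, so the balls they bound are strictly nested. The family therefore defines an injective local diffeomorphism on $(r_1,\infty)\times\mathbb S^2$. The distance from a given exterior point to the ball decreases at a fixed positive rate, so every such point lies on a leaf.

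If $v_0>1$, there are arbitrarily large $r$ for which the speed is negative at some point. It is positive at the point where $\tilde m$ has the opposite direction. For $r'$ slightly larger than $r$, the connected surface $\gamma(r')\cdot\Sigma_{r'}$ then has points on both sides of $\gamma(r)\cdot\Sigma_r$, so the two surfaces intersect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply the first part of the preceding proof to $\gamma\equiv0$. The expansions follow from Lemma \ref{lemshape} and $z_0=r(1+\tau_0)$.
\end{proof}

\section{Proof of the Shape Expansion}\label{shape}
Put $\sigma:=\tau_0/H$, so that $z_0=r+\sigma/2$. We first bound $\sigma$ by comparing two estimates for the area.

\subsection{A Lower Bound for the Area}
Let $p_*\in\mu$ be the point where $t=1-H$. Values at $p_*$ are marked with a star.

\begin{lemma}\label{lower}
We have $X\ge cH^{-1/2}e^{z_0}$ and $x_*=(1+o(1))X$. Moreover
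$$A\ge\frac{cXe^{z_0-\sigma}}{\sqrt{H(1+\sigma)}}\qquad\text{and}\qquad A\ge c\sqrt{1+\sigma}\;\frac{e^{2r}}H .$$
\end{lemma}

\begin{proof}
For $z\le1-z_0$, \eqref{kappa} gives $t\le-\frac12$ and $\kappa\le2\sqrt H$. So \eqref{dx} yields the bound for $X$. Between $p_0$ and $p_*$ we have $\kappa\ge\sqrt H$ and $z\ge-\sigma/2$. Hence $X-x_*\le H^{-1/2}e^{\sigma/2}\le Ce^{-r}X$.

At $p_0$ the normal $m$ is a positive multiple of $(1,0,-X)$. Since $(0,0,-\tau_0)\in\cC$, we get $\eta\ge X(\tau+\tau_0)$ at $p_0$. Also $Z\ge\frac X2(\tau_*-\tau)$ at $p_0$. By \eqref{meridian} it follows that $\tau_*+\tau_0\le4H$, and thus
$$z_0-\sigma-\tfrac12\le z_*\le z_0-\sigma+\tfrac32 .$$
Write $x(z)$ for the value of $x$ on $\mu$ at height $z$. The level curve at this height is connected, so its length is at least $2e^zx(z)$. The coarea formula and \eqref{kappa} give
\begin{equation}\label{coarea}
A\ge\int_{-z_0}^{z_0}\frac{e^zx(z)}{\sqrt{H(z_0-z)}}\,dz .
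\end{equation}
On $[z_*-1,z_*]$ we have $x\ge X/2$. This proves the first estimate for $A$, and it also proves the second when $\sigma\le6$.

Let $\sigma>6$. By \eqref{meridian}, $(Ze^{r\tau})'\le-r\eta e^{r\tau}$ for $\tau\ge\tau_*$. The quotient $\eta/(\tau_0-\tau)$ is nondecreasing by concavity. So the interval $[\tau_0-H,\tau_0]$ contributes at least $c\beta$ to the first integral in \eqref{beta}. For $\tau_*\le\tau\le\tau_0-H$ we obtain $2Hx\ge Z\ge c\,r\beta e^{-r\tau}$, and therefore
$$e^zx=e^{rt}e^{r\tau}x\ge cH^{-1/2}e^{2r}.$$
This part of $\mu$ covers all heights between $z_0-\sigma+\frac32$ and $z_0-1$. Inserting it into \eqref{coarea} finishes the proof.
\end{proof}

\subsection{An Upper Bound for the Area}
\begin{lemma}\label{upper}
We have $A\le Ce^{2r}/H$.
\end{lemma}

\begin{proof}
For $w>1$ put $\ell:=w/\sqrt H$ and consider the domain
$$\big\{|x|,|y|<\ell,\quad e^{-z}<w(1-x^2/\ell^2),\quad e^z<w(1-y^2/\ell^2)\big\}.$$
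Its boundary consists of two graphs over the $(x,y)$-plane, each with area element at most $\sqrt{1+4H}\,dx\,dy$. Its volume is at least $8\ell^2(\log w-1)$ and takes every positive value as $w$ varies. So for all $v>0$,
\begin{equation}\label{legendre}
I(v)-2Hv\le\sup_{w>1}\,16w^2(r+2-\log w)=8e^3e^{1/H}.
\end{equation}
By Theorem \ref{profile}, and by \eqref{legendre} with $H-H^2$ in place of $H$, the function $I(v)-2Hv$ attains a positive maximum at some $v$. At this point
$$2H^2v\le I(v)-2(H-H^2)v\le Ce^{1/H},\qquad\text{and hence}\qquad I(v)\le Ce^{1/H}/H .$$
Let $H_1:=\frac12I'_+(v)\le H$. By Theorem \ref{profile} and (2), the sphere $S_{H_1}$ has area $I(v)$ and encloses the volume $v$. Lemma \ref{lower} for $S_{H_1}$ gives $e^{1/H_1}\le Ce^{1/H}$, so that $H-H_1\le CH^2$. Since $\cE$ is decreasing,
$$\cE(H)\le\cE(H_1)=I(v)-2Hv+2(H-H_1)v\le Ce^{1/H}.$$
Now use \eqref{AE}.
\end{proof}

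Lemmas \ref{lower} and \ref{upper} show that $\sigma\le C$ and $X\asymp H^{-1/2}e^r$. Let $R:=\max\eta$. This maximum is attained where $m_3=0$, hence where $t>0$. So $R\le2HX$ by \eqref{meridian}. On the other hand, \eqref{beta} and concavity give $\tau_0R\asymp\beta\asymp H^2X$. We conclude that
\begin{equation}\label{sizes}
\tau_0\asymp H,\qquad R\asymp HX,\qquad X\asymp H^{-1/2}e^r,\qquad z=rt+O(1).
\end{equation}

Let $\tilde\cC$ be the image of $\cC$ under $Y\mapsto\tau_0^{-1}(Y_1/X,Y_2/X,Y_3)$. By symmetry and convexity, $\cC$ contains the points $(\pm R/2,0,0)$, $(0,\pm R/2,0)$ and $(0,0,\pm\tau_0)$. So $\tilde\cC$ lies between two fixed balls about the origin. Its outer normal is $\tilde m$, and its support function at $\tilde m$ is $h/\tau_0$. Since $|m_3-t|\le X\rho$ and $X\rho\ge c\kappa$, we obtain
\begin{equation}\label{hsize}
h\asymp H|\tilde m|\asymp H(1+X\rho).
\end{equation}
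By Lemma \ref{lemC}, the area element of $\partial\tilde\cC$ is $dS=|\tilde m|\,d\omega/(\tau_0X)^2$ and its second fundamental form is $\II=J\langle\cdot,\cdot\rangle/(\tau_0|\tilde m|)$. Thus, for every function $g$,
\begin{equation}\label{transfer}
dS\asymp\frac{h\,d\omega}{H^3X^2},\qquad \II^{-1}(dg,dg)\,dS\asymp\frac{h^2|\nabla g|^2\,dA}{H^3X^2}.
\end{equation}

We also record that
\begin{equation}\label{Pi}
\int_{\{x>0\}}m_1=\int_{\{y>0\}}m_2=2\int_{-z_0}^{z_0}x(z)\,dz=(2+o(1))\frac XH .
\end{equation}
The second equality is Stokes' theorem. For the third, recall that $x=(1+o(1))X$ between $p_0$ and $p_*$, and that $z_0-z_*\le C$. Below $p_0$ and at heights $z\ge C-z_0$ we have $\kappa\ge\sqrt H$ by \eqref{sizes}. There \eqref{dx} gives $X-x(z)\le Ce^{-(z+z_0)}X$.

\subsection{The Tetrahedron}
Consider the set
$$T:=\{t\ge0.99,\ \nu_1\ge H^9\},$$
and let $\Gamma T$ be the union of its four images under $\Gamma$. The set $T$ contains $p_*$, and it is connected because its Gauss image is convex. By \eqref{sizes},
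\begin{equation}\label{offT}
\int_{S\setminus T}m_1^+\,d\omega\le C(e^{0.99r}+H^9e^r)=o(H^2X).
\end{equation}
In view of \eqref{hsize} and \eqref{transfer}, the set $S\setminus\Gamma T$ corresponds to a part of $\partial\tilde\cC$ of area $o(1)$.

On the $H^{10}$-neighborhood of $T$ we have $m_1\succeq e^{0.99r}$. By \eqref{Pi}, this neighborhood has area $\preceq e^{0.01r}$. So each point of $T$ is joined to $p_*$ by a path of length $\preceq e^{0.01r}$ on which $|\nabla x|\le e^{-z}\le Ce^{-0.99r}$. We integrate first $dx$ and then \eqref{dY} along this path, and find that on $T$
\begin{equation}\label{facet}
|x-x_*|\preceq e^{-0.98r},\qquad \big|Y_1-\eta_*-x_*(\tau-\tau_*)\big|\preceq e^{-0.97r}.
\end{equation}
In particular $\tilde m/(Xm_1)\to(1,0,-1)$ uniformly on $T$.

Surface area measures are weakly continuous under Hausdorff convergence \cite{Schneider}. Hence the surface area measure of any limit of $\tilde\cC$ is carried by the four directions $(\pm1,0,-1)$ and $(0,\pm1,1)$. Such a limit is a tetrahedron with these normals. It is $\Gamma$-invariant and its maximal third coordinate is $1$, so it equals $\T$. We have proved that
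\begin{equation}\label{limit}
\tilde\cC\to\T\qquad\text{as }H\to0 .
\end{equation}

\begin{lemma}\label{ridge}
Fix $\theta<1$. For small $H$, all points of $\mu$ with $\tau_*\le\tau\le\theta\tau_0$ satisfy $x_*-x\preceq e^{-0.97r}$.
\end{lemma}

\begin{proof}
We may assume that $\tau_*\le\theta\tau_0$. The integral of $m_1^+d\omega$ over $\{\tau>\theta\tau_0\}$ is the area of a projection of the corresponding cap of $\cC$. It is therefore at least $c(\theta)H^2X$. By \eqref{offT} there is $p'\in T$ with $\tau(p')>\theta\tau_0$. Let $p\in\mu$ have the same value of $\tau$. Then $\eta(\tau)\ge Y_1(p')$, while integrating \eqref{dY} along $\mu$ gives
$$\eta(\tau)-\eta_*\le2H(x(p)-x_*)+x_*(\tau-\tau_*)+Ce^{-r}.$$
By \eqref{facet}, $x_*-x(p)\preceq e^{-0.97r}$. The claim follows because $x$ decreases from $p_*$ to $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemshape}]
Lemma \ref{ridge} gives $Z_*=X(\tau_0-\tau_*)+o(HX)$. The normal direction of $\tilde\cC$ at $p_*$ tends to $(1,0,-1)$, so \eqref{limit} gives $\eta_*=X(\tau_0+\tau_*)+o(HX)$. Inserting both into \eqref{meridian} yields $\tau_0=(1+o(1))H$. The statement about $h$ now follows from \eqref{limit} and \eqref{hsize}.

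Again by \eqref{limit}, $\eta(s\tau_0)/(\tau_0X)\to1+s$ boundedly for $|s|<1$. So \eqref{beta} becomes
$$\beta=(2+o(1))H^2X\int_{-1}^1(1+s)e^{s/2}ds=(8e^{-1/2}+o(1))H^2X .$$
Hence $X=(\frac12\sqrt{\pi e}+o(1))H^{-1/2}e^r=(1+o(1))X_0(r)$.
\end{proof}

\section{Proof of the Speed Expansion}\label{lapse}
We divide $S$ into two parts. On the first, $S$ is almost invariant under $K_1$ or $K_2$, and we can write down a barrier. The second part has small area and $h$ is exponentially large on it. This forces $F/h$ to be almost constant there.

\subsection{Walls and Edges}
\begin{lemma}\label{edges}
We have $\int\min\{|\nu_1|,|\nu_2|\}\preceq e^{0.03r}$.
\end{lemma}

\begin{proof}
Choose $\chi=\chi(\tau)$ with values in $[0,1]$ such that $\chi=1$ for $\tau\le0$, $\chi=0$ for $\tau\ge\tau_0/2$, and $|\chi'|\le C/H$. Put $\alpha:=2He^zdx-d\nu_1$. By \eqref{closed} we have $d\tau\wedge\alpha=dt\wedge d\nu_1=\nu_2\,d\omega$. Hence
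$$d(\chi\alpha)=2H\chi\nu_2\,dA+\chi'\nu_2\,d\omega .$$
We integrate this over $Q:=\{x\ge0,\ y\ge0\}$. The form $\alpha$ vanishes along $\{x=0\}$, and the rest of $\partial Q$ is $\mu$ traversed downwards. The downward unit tangent $(t,0,-\kappa)$ is an eigenvector of $B$. Its eigenvalue $\lambda$ satisfies $\lambda(2H-\lambda)=J>0$, so $0<\lambda<2H$. Therefore
$$2H\int_Q\chi\nu_2\le\frac CH+\int_\mu\chi\,(2H-\lambda)\,t\,ds\le\frac CH+2H\operatorname{length}\big(\mu\cap\{t\ge0,\ \tau\le\tau_0/2\}\big).$$
The arc from $p_0$ to $p_*$ has length $\int dz/\kappa\preceq1$. Beyond $p_*$ we have $ds\le Ce^r|dx|$, so by Lemma \ref{ridge} the remaining arc has length $\preceq e^{0.03r}$. Thus $\int_{\{\tau\le0\}}|\nu_2|\preceq e^{0.03r}$. By symmetry the same bound holds for $\int_{\{\tau\ge0\}}|\nu_1|$.
\end{proof}

We define the two \emph{walls} and the \emph{edge set} by
$$W_1:=\{|\nu_2|+|\nabla\nu_2|\le H^4\},\qquad W_2:=\{|\nu_1|+|\nabla\nu_1|\le H^4\},$$
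$$U:=\Gamma T\cup\{|\nu_1|\ge H^9,\ |\nu_2|\ge H^9\}.$$
Let $N$ and $N'$ be the $d$- and $2d$-neighborhoods of $U$. Then
\begin{equation}\label{cover}
S\setminus N\subset W_1\cup W_2 .
\end{equation}
Indeed, let $p\notin W_1\cup W_2$, and consider the disc of radius $cH^4$ about $p$ with $c$ small. By Taylor's formula, each of $|\nu_1|$ and $|\nu_2|$ is at least $c'H^8$ on more than half of this disc. So the disc meets $U$.

In Appendix \ref{comp} we check that on $W_1$
\begin{equation}\label{wall}
J=O(H^4),\qquad q=4Ht+O(H^2),\qquad L\psi=2H(3t^2-1)+O(H^4).
\end{equation}
By symmetry the same holds on $W_2$, with $t$ replaced by $-t$.

\subsection{A Comparison Principle}
Let $D_*$ be the disc of radius $d$ about $p_*$, and put $\cD(g):=\int h^2|\nabla g|^2$.

\begin{lemma}\label{poincare}
Let $g$ be a $\Gamma$-invariant Lipschitz function that vanishes on at least half of $D_*$. Then
$$\int_{N'}g^2\le e^{-1.9r}\cD(g),\qquad \int_{N'}g^2h\le e^{-0.9r}\cD(g),\qquad \int g^2h\,d\omega\le\tfrac14\cD(g).$$
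Moreover, $e^{r+|z|}\preceq h\preceq e^{r+|z|}$ on $N'$.
\end{lemma}

\begin{proof}
For $0\le s\le1-H$ let $U_s:=U\cap\{t\ge s,\ \nu_1>0\}$. This set contains $p_*$, and its Gauss image shows that it is connected. By Lemma \ref{edges} and the area bound for $T$, its $H^{10}$-neighborhood has area $\preceq e^{0.03r}$. So a maximal $d$-separated subset of $U_s$ containing $p_*$ has $n\preceq e^{0.03r}$ elements.

Near $U_0$ we have $|\nabla x|\le e^{-z}\le C$. Since $x_*\succeq e^r$, it follows that $x>0$ on the $20d$-neighborhood of $U_0$. There $m_1$ is a positive solution of $Lm_1=0$, and $m_1\succeq e^z$ on $U_0$. Harnack's inequality and \eqref{hsize} give $e^{r+|z|}\preceq h\preceq e^{r+|z|}$ on the $5d$-neighborhood of $U_0$. The images of $U_0$ under $\Gamma$ cover $U$, which proves the last claim.

Consider the $3d$-discs about the $n$ chosen points. They cover the $2d$-neighborhood $N_s$ of $U_s$, and two consecutive discs of a chain lie in a common $5d$-disc. On these larger discs $h\succeq e^{(1+s)r}$. We apply Poincar\'e's inequality along chains starting at $D_*$ and obtain
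$$\int_{N_s}g^2\preceq n^3e^{-2(1+s)r}\cD(g)\preceq e^{(-1.91-2s)r}\cD(g).$$
The choice $s=0$ gives the first estimate. Within distance $2d$ of $U_s\cap\{t\le s+H\}$ we have $h\preceq e^{(1+s)r}$. Summing over $O(1/H)$ values of $s$ gives the second estimate.

For the third estimate, the integral over $N$ is $o(1)\cD(g)$ because $J\le C$. The set $S\setminus N$ corresponds to a part of $\partial\tilde\cC$ of area $o(1)$. So H\"older's inequality, Lemma \ref{sobolev} and \eqref{transfer} give
$$\int_{S\setminus N}g^2h\,d\omega\le o(1)\Big(\cD(g)+\int g^2h\,d\omega\Big).$$
We add the two parts and absorb the last term.
\end{proof}

\begin{lemma}\label{comparison}
Let $\varphi$ be smooth and $\Gamma$-invariant, with $\varphi\le0$ on at least half of $D_*$. If $L\varphi\ge2J$ on $S\setminus N$ and $L\varphi\ge-H^{-2}$ on $N$, then $\varphi\le h$ on $S$.
\end{lemma}

\begin{proof}
Put $w:=\varphi/h$. Since $Lh=2J$, we have $hL\varphi=\dv(h^2\nabla w)+2Jhw$. We test this with $g:=w^+$ and use Lemma \ref{poincare}:
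$$\cD(g)=2\int g^2h\,d\omega-\int gh\,L\varphi\le\tfrac12\cD(g)+H^{-2}\big(e^{-0.9r}\cD(g)\big)^{1/2}\Big(\int h\Big)^{1/2}.$$
By \eqref{hsize}, \eqref{Pi} and Lemma \ref{upper} we have $\int h\preceq e^{2r}$. So $\cD(g)\preceq e^{1.1r}$, and Lemma \ref{poincare} gives $\int_{N'}g^2\preceq e^{-0.8r}$.

Let $p\in N$. The $d$-disc about $p$ lies in $N'$, and on it $h\preceq h(p)$. The local maximum principle for $L\varphi\ge-H^{-2}$ gives $\varphi(p)\preceq e^{-0.4r}h(p)+1$. Since $h(p)\succeq e^r$, we get $w\le1$ on $N$.

Thus $g_1:=(w-1)^+$ vanishes on $N$, while $L(\varphi-h)\ge0$ on $S\setminus N$. The same computation, applied to $\varphi-h$, gives $\cD(g_1)\le\frac12\cD(g_1)$. Hence $g_1=0$.
\end{proof}

\subsection{A Barrier on the Walls}
\begin{lemma}\label{barrier}
There are an absolute constant $b$ and a smooth $\Gamma$-invariant function $\Psi$ such that $|\Psi|\le bh$ and $|L\Psi|\le b$ on $S$, and $L\Psi\ge4H^2$ on $S\setminus N$.
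\end{lemma}

\begin{proof}
Fix a smooth function $\Xi$ supported in $[-0.95,0.995]$ with $\Xi'\le0$ on $(-\infty,0.992]$ and $\Xi'\le-6$ on $[-0.9,0.9]$. Put $G(s):=\Xi(s)/(1-s^2)$. Fix a smooth function $\zeta$ with $\zeta=1$ on $[\frac12,\infty)$ and $\zeta(u)+\zeta(-u)=1$. With $s:=2Hz=t+O(H)$ and $u:=(\nu_1^2-\nu_2^2)/\kappa^2$, we define
$$\Psi:=3H\psi+H\big(\zeta(u)G(s)+\zeta(-u)G(-s)\big).$$
Wherever $G(\pm s)\ne0$ we have $\kappa\ge c$. So the bracket is smooth and bounded in $C^2$. The two upper bounds follow from $0\le\psi\le X\rho$, \eqref{hsize} and \eqref{Lpsi}.

By \eqref{cover} and symmetry, it remains to consider a point of $W_1\setminus N$. Near such a point the bracket equals $G(s)$. By \eqref{basic} and \eqref{wall},
$$L\big(G(s)\big)=-2H(1-s^2)G'(s)+4Hs\,G(s)+O(H^2)=-2H\,\Xi'(s)+O(H^2).$$
Therefore
$$L\Psi=2H^2\big(3(3s^2-1)-\Xi'(s)\big)+O(H^3).$$
Points of $W_1$ with $0.992\le s\le0.995$ belong to $\Gamma T\subset N$. For all other $s$ we have $3(3s^2-1)-\Xi'(s)\ge3$.
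\end{proof}

\begin{proof}[Proof of Lemma \ref{lemspeed}]
Green's formula on $\{x>0\}$ gives $\int_{\{x=0\}}\varphi\,|\nabla m_1|\,ds=\int_{\{x>0\}}m_1L\varphi$ for every smooth $\varphi$. We apply this to $F$ and to $h$. By \eqref{limit}, the projection of $\cC$ along the first axis has area $(4+o(1))H^2X$. Together with \eqref{Pi}, this shows that a weighted average of $F/h$ equals
$$\bar k:=\frac{\int_{\{x=0\}}F|\nabla m_1|\,ds}{\int_{\{x=0\}}h|\nabla m_1|\,ds}=\frac{4H^2\int_{\{x>0\}}m_1\,dA}{2\int_{\{x>0\}}m_1\,d\omega}=\frac{1+o(1)}H .$$

Let $k$ be a median of $F/h$ on $D_*$. If $k\ge b+1$, then $\varphi=(k-b)h-F+\Psi$ satisfies the hypotheses of Lemma \ref{comparison}, by Lemma \ref{barrier}. In this case
\begin{equation}\label{below}
F\ge(k-2b-1)h .
\end{equation}
So $k\le\bar k+2b+1$ in every case.

Next take $\varphi=F-k^+h$, for which $L\varphi=4H^2-2k^+J$. We have $k^+\le C/H$, and $J=O(H^4)$ outside $N$ by \eqref{cover} and \eqref{wall}. So Lemma \ref{comparison} applies again and gives $F\le(k^++1)h$. This forces $k\ge\bar k-1\ge b+1$, so \eqref{below} holds as well. Altogether $|F/h-\bar k|\le2b+2$.
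\end{proof}

\appendix
\section{Computations}\label{comp}
\paragraph{The Gauss Map}\ \\
The nonzero covariant derivatives of the frame are
$$\nabla_{E_1}E_1=-E_3,\quad\nabla_{E_1}E_3=E_1,\quad\nabla_{E_2}E_2=E_3,\quad\nabla_{E_2}E_3=-E_2,$$
and $\operatorname{Ric}(\nu,\nu)=-2t^2$. Hence $\nabla_w\nu=Bw+\Theta w$, where
$$\Theta w=t(w_1E_1-w_2E_2)-(\nu_1w_1-\nu_2w_2)E_3 .$$
As an endomorphism of $\R^3$, $\Theta$ is traceless and takes values in $\nu^\perp$. So $\tr B=2H$. The shape operator is symmetric, so the skew part of $B$ is bounded. In an orthonormal basis write
$$B=\begin{pmatrix}H+b_1&b_2-b_3\\ b_2+b_3&H-b_1\end{pmatrix}.$$
Then $J>0$ means $b_1^2+b_2^2<H^2+b_3^2$, which proves $|B|\le C$. Finally $\dv_SE_3=\nu_2^2-\nu_1^2$ gives the formula for $\Delta z$.

\paragraph{The Dilation Field}\ \\
We have $\nabla x=e^{-2z}K_1^\top=e^{-z}E_1^\top$, $\dv K_1^\top=-2Hm_1$ and $\langle\nabla z,E_1^\top\rangle=-t\nu_1$. Therefore
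$$m_1\Delta x=2(t-H)\nu_1^2,\qquad \langle\nabla x,\nabla m_1\rangle=d\nu_1(E_1^\top)-t\nu_1^2 .$$
So $L(xm_1)=2\,d\nu_1(E_1^\top)-2H\nu_1^2$, and likewise for $ym_2$. Adding these and using $d\nu_1(E_1^\top)+d\nu_2(E_2^\top)+dt(E_3^\top)=\tr B$ gives \eqref{Lpsi}.

The field $x\partial_x+y\partial_y$ has divergence $2$ in $\Sol$ and tangential divergence $2-\kappa^2$ on $S$. Hence $\int(2-\kappa^2)=2H\int\psi=4HV$, that is, $\int\kappa^2=2\cE$. Integrating
$$\dv(t\nabla z)=\langle B\nabla z,\nabla z\rangle-2Ht^2-t(\nu_1^2-\nu_2^2)$$
gives $2H\int t^2\le C\int\kappa^2$. Since $A=\int(t^2+\kappa^2)$, this proves \eqref{AE}.

\paragraph{The Walls}\ \\
At a point of $W_1$ let $w:=E_2^\top/|E_2^\top|$, and let $w'$ be a unit tangent vector orthogonal to $w$. All errors below are $O(H^4)$. Since $\nabla\nu_2=B^{*}E_2^\top$, we have $B^*w\approx0$. Thus $J\approx0$ and $\langle Bw',w'\rangle\approx2H$. Also $\nabla z\approx\pm\kappa w'$, so \eqref{Lpsi} gives $L\psi\approx4H-6H\kappa^2$.

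On the other hand, $\nabla\nu_2=\nabla_{E_2^\top}\nu+tE_2^\top$. So the principal curvatures are $-t$ and $2H+t$ up to the same error, and $q\approx t^2+(2H+t)^2-2t^2=4Ht+4H^2$. This proves \eqref{wall}.

\section{A Sobolev Inequality on Convex Surfaces}
The energy below is the one in Colesanti's Poincar\'e inequality \cite{Colesanti}. The use of Reilly's formula follows Kolesnikov and Milman \cite{KM}.

\begin{lemma}\label{sobolev}
Let $K\subset\R^3$ be a smooth convex body with $\II>0$ that lies between two given balls about the origin. There is a constant $C$, depending only on their radii, such that all Lipschitz functions $g$ on $\partial K$ satisfy
$$\|g\|_{L^4(\partial K)}^2\le C\int_{\partial K}\big(\II^{-1}(dg,dg)+g^2\big)\,dS .$$
\end{lemma}

\begin{proof}
We may assume that $g$ is smooth. Let $u$ be the function on $K$ with mean zero, constant Laplacian and outer normal derivative $g$. The body $K$ is uniformly bi-Lipschitz equivalent to a ball, so the Poincar\'e and trace inequalities hold with uniform constants. In particular $|\Delta u|+\|Du\|_{L^2(K)}\le C\|g\|_{L^2(\partial K)}$. With $\nabla$ the gradient on $\partial K$, Reilly's formula gives
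\begin{align*}
\int_K\big(|D^2u|^2-(\Delta u)^2\big)&=\int_{\partial K}\big(2\langle\nabla g,\nabla u\rangle-\II(\nabla u,\nabla u)-g^2\tr\II\big)\,dS\\
&\le\int_{\partial K}\II^{-1}(dg,dg)\,dS .
\end{align*}
Now apply the trace embedding $W^{1,2}(K)\to L^4(\partial K)$ to $Du$, and use $|g|\le|Du|$.
\end{proof}

\end{document}
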